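\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\hL}{\widehat{\Lambda}}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Cl}{Cl}
\numberwithin{equation}{section}

\begin{document}

\title{Half-Factorial Orders in Semisimple Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
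\keywords{Half-factorial, elasticity, transfer Krull, orders, boundary map}
\subjclass[2020]{Primary: 16H10, 16U30, 11R27}

\begin{abstract}
The variation in the lengths of factorizations is well understood for orders in number fields, while results for noncommutative orders have been largely confined to the hereditary, quaternion and tiled cases. Among all orders in semisimple $\Q$-algebras, we characterize those of finite elasticity, those that are transfer Krull, and those that are half-factorial. The proofs rest on a classification of the $p$-adic orders whose atoms have bounded norm, and on a noncommutative boundary map. In contrast with the quaternion and tiled cases, a half-factorial order need not be hereditary at a prime where the algebra is not a division ring.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest problems in factorization theory is to decide, from the structure of a ring, how much the lengths of the factorizations of an element can differ. We study this problem for \emph{orders}, that is, for subrings $\Lambda$ of a finite-dimensional semisimple $\Q$-algebra $A$ that are full $\Z$-lattices in $A$. The elements of $\Lambda^\bullet=\Lambda\cap A^\times$ are called \emph{regular}, and an \emph{atom} is a regular nonunit that is not a product of two nonunits. Every regular nonunit has a factorization
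\[
x=u_1u_2\cdots u_k
\]
into atoms, and $\sL(x)$ denotes the set of lengths $k$ that occur (with $\sL(x)=\{0\}$ for units). The \emph{elasticity} of a regular nonunit $x$ is $\max\sL(x)/\min\sL(x)$, and the elasticity of $\Lambda$ is the supremum of these numbers. When it equals $1$, the order is \emph{half-factorial}. More generally, $\Lambda$ is \emph{transfer Krull} if its factorizations are modeled by zero-sum sequences over a subset of an abelian group, as they are in a ring of integers. The precise definition is recalled in Section 4.

The commutative theory begins with Carlitz \cite{Ca}, who showed that a ring of integers is half-factorial exactly when its class number is at most $2$. Halter-Koch \cite{HK} determined the orders in number fields that have finite elasticity. Much more recently, Rago characterized the half-factorial ones \cite{R1} and the transfer Krull ones \cite{R2}; for the latter question see \cite[Problem 4.7]{Ge}.

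For noncommutative orders, all three problems have remained open. Estes and Nipp \cite{EN} and Estes \cite{Es} studied the lifting of factorizations of the reduced norm to quaternion orders and to hereditary orders. Smertnig \cite{S1,S2} proved that a hereditary order in a simple algebra is transfer Krull if it is Hermite (stably free right ideals are free), and that a maximal order which is not Hermite has infinite elasticity. Baeth and Smertnig \cite{BS} identified non-hereditary orders as the next case to be understood. They proved that a local quaternion order has finite elasticity if and only if it is hereditary or its completion lies in a division ring. The closest result to ours is due to Barendrecht \cite{Ba}, who extended this dichotomy to tiled orders. He then characterized finite elasticity for Hermite orders over the ($S$-)integers of the center, provided that they are quaternion orders or are tiled wherever the completed algebra is not a division ring. In this paper we solve the three problems for all orders over $\Z$.

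Our approach to half-factoriality goes through the boundary map of Coykendall \cite{Co}. For a half-factorial domain, this is the homomorphism on the multiplicative group of the quotient field given by
\[
\partial(a/b)=\text{length}(a)-\text{length}(b).
\]
Boynton, Coykendall, Moles and Morrow \cite{BCMM} proved that the integral closure of a half-factorial order in a number field has no nonunit of boundary $0$, and they used this fact to compare factorizations in the order and in its overrings. We follow their strategy. We also borrow two of their devices: testing the boundary against auxiliary primes away from the conductor, and moving a unit from one factor to the other so that both land in the smaller ring. Their proof of the boundary $0$ theorem depends on commutativity, however, and we reach it by a different route.

In the second section we classify the $p$-adic orders whose atoms have bounded norm (Theorem \ref{local}). They are the products of orders in division algebras and of orders from two explicit families, which we call triangular and bordered. Both families contain non-hereditary orders, so the dichotomy of \cite{BS,Ba} fails in general.

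In the third section we show that an order has finite elasticity if and only if it is a product of Hermite orders in simple algebras and all of its completions are on this list (Theorem \ref{elas}).

In the fourth section we construct a boundary map for any transfer Krull order and prove that no larger order has a nonunit of boundary $0$ (Theorem \ref{bound0}). From this we obtain the characterization of transfer Krull orders and of half-factorial orders (Theorem \ref{main}).

\section{Atoms of Local Orders}

In this section $\Lambda$ is a \emph{$p$-adic order}, that is, a $\Z_p$-order in a semisimple $\Q_p$-algebra $A$, and $J$ is its Jacobson radical. We use freely that $\Lambda$ is compact, that $J$ is open with $\bigcap J^k=0$, that $e\Lambda e$ is local for each primitive idempotent $e$, and that $\Lambda$-lattices satisfy the Krull--Schmidt theorem (see \cite{CR,Re}).

Regular elements and atoms are defined as before. The elements that are not regular are called \emph{singular}. The \emph{index} $|x|=[\Lambda:x\Lambda]$ is multiplicative, equals $1$ exactly on the units, and equals $\infty$ exactly on the singular elements. It is the reciprocal of the $p$-adic absolute value of a determinant, so it is a continuous map to $\mathbb{N}\cup\{\infty\}$. We say that $\Lambda$ \emph{has bounded atoms} if the index is bounded on its atoms. Equivalently, no sequence of atoms has a singular limit.

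\begin{lem}\label{corner}
Let $e\in\Lambda$ be a nonzero idempotent and $x\in e\Lambda e$. Then $x$ is an atom of $e\Lambda e$ if and only if $x+1-e$ is an atom of $\Lambda$. In particular, if $\Lambda$ has bounded atoms, then so does $e\Lambda e$.
\end{lem}

\begin{proof}
The map $x\mapsto x+1-e$ is multiplicative, and it preserves and reflects both regularity and invertibility. This gives the ``if'' part. Now let $x$ be an atom and suppose that $x+1-e=yz$. Then $y\Lambda$ contains $x\Lambda\oplus(1-e)\Lambda$, so $y\Lambda=P\oplus(1-e)\Lambda$ with $x\Lambda\subseteq P\subseteq e\Lambda$. As $y\Lambda\cong\Lambda$, the Krull--Schmidt theorem gives $P\cong e\Lambda$. Hence $P=y'\Lambda$ and $x=y'z'$ with $y',z'\in e\Lambda e$. If $y'$ is a unit of $e\Lambda e$, then $y\Lambda=\Lambda$. If $z'$ is a unit, then $y\Lambda=yz\Lambda$. So $y$ or $z$ is a unit.
\end{proof}

\begin{lem}\label{limit}
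Suppose that $\Lambda$ is a local ring and that $A$ is not a division ring. For each simple factor $A_1$ of $A$, there is a limit of atoms whose component in $A_1$ is not invertible.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of nonzero elements of $\Lambda$ whose component in $A_1$ is not invertible. It is nonempty because $A$ is not a division ring, and it lies in $J$. Take $k$ maximal with $\Sigma\subseteq J^k$, and take $s\in\Sigma\setminus J^{k+1}$. If $s=yz$ with $y,z\in J$, then $y$ or $z$ lies in $\Sigma$, and so $s\in J^{k+1}$. Thus $s$ lies outside the compact set $\{yz: y,z\in J\}$. The regular elements are dense in $\Lambda$, and those close enough to $s$ are atoms.
\end{proof}

These lemmas will reduce our problem to the following setting. Let $D$ be a division algebra of finite dimension over $\Q_p$, with normalized valuation $v$, maximal order $\Delta$, maximal ideal $\fP=\pi\Delta$ and finite residue field $L$. An order $\Gamma$ in $D$ is local with maximal ideal $\Gamma\cap\fP$. A full lattice in $D$ that is stable under $\Delta$ on one side is a power of $\fP$ with integer exponent. We extend $v$ to $GL_n(D)$ as the normalized valuation of the reduced norm. An element of an order is a unit exactly when it has valuation $0$.

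From now until Theorem \ref{local}, $\Lambda$ is an order in $M_n(D)$ that contains the diagonal matrix units $e_1,\ldots,e_n$.

\begin{lem}\label{pivot}
If $x\in\Lambda\setminus J$, then there are $u,u'\in\Lambda^\times$ and an index $i$ such that $uxu'=e_i+x'$ with $x'\in(1-e_i)\Lambda(1-e_i)$.
\end{lem}

\begin{proof}
The images of the $e_i$ form a complete set of primitive orthogonal idempotents of the semisimple ring $\Lambda/J$. After multiplying by units, we may therefore assume that $x$ is congruent modulo $J$ to a nonempty sum of distinct $e_i$. Then some $e_ixe_i$ is a unit of $e_i\Lambda e_i$. We scale it to $e_i$ and clear its row and column by elementary operations.
\end{proof}

The key to the classification is the following condition on the singular elements of $\Lambda$:
\begin{equation}\label{star}
\text{every singular $x\in\Lambda$ equals $y(1-e_i)z$ for some $y,z\in\Lambda$ and some $i$.}
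\end{equation}
It holds trivially when $n=1$.

\begin{prop}\label{divisor}
Suppose that $\Lambda$ satisfies \eqref{star}, and let $\chi$ be a homomorphism from $GL_n(D)$ to a finite abelian group. Then every regular element of sufficiently large index is a product $yz$ of nonunits with $\chi(y)=0$. In particular, $\Lambda$ has bounded atoms.
\end{prop}

\begin{proof}
Let $x$ be singular. Among the singular $s\in\Lambda$ with $x\in s\Lambda$, choose one of maximal rank. By \eqref{star} we may assume that $se_i=0$ for some $i$. Choose $w\in\Lambda e_i$ whose $i$th column is outside the column space of $s$. Since $s=(s+w)(1-e_i)$, the maximality of the rank shows that $s+w$ is regular.

Elementary matrices lie in divisible subgroups of $GL_n(D)$, so $\chi$ vanishes on them. Hence each value of $\chi$ is taken at a matrix $1-e_i+te_i$ with $t\in D^\times$. Multiplying $t$ by a suitable power of $p$, we may assume that this matrix is a nonunit of $\Lambda$. For an appropriate $t$, then, $y=(s+w)(1-e_i+te_i)$ is a regular nonunit with $\chi(y)=0$ and $x\in y\Lambda$.

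The set of singular elements is compact, so it is covered by finitely many of the open sets $y\Lambda$ obtained in this way, say $y_1\Lambda,\ldots,y_r\Lambda$. The index is bounded on the compact complement of their union. A regular element whose index exceeds this bound and every $|y_j|$ factors as required.
\end{proof}

We now introduce the two families of orders.

\begin{defn}
An order in $M_n(D)$ is \emph{triangular} if it is the inverse image in $M_n(\Delta)$ of a ring of block upper triangular matrices over $L$ of the following kind: each diagonal block of size $1$ ranges over a prescribed subfield of $L$, and all other blocks on or above the diagonal are unrestricted. An order is \emph{bordered} if $n\geq2$ and it has the form
\[
\begin{pmatrix}\Gamma&M_{1\times(n-1)}(\Delta)\\ M_{(n-1)\times1}(\fP^c)&\Lambda'\end{pmatrix},
\]
where $c\geq2$, the ring $\Gamma$ is an order in $D$ with maximal ideal $\fP^c$, and either
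\begin{enumerate}
\item $\Lambda'$ is triangular, or
\item $n=2$ and $\Lambda'\supseteq\fP^c$ is an order in $D$ whose atoms all have valuation $1$.
\end{enumerate}
A $p$-adic order is \emph{admissible} if it is isomorphic to a finite product of orders in division algebras, triangular orders, and bordered orders.
\end{defn}

Up to conjugacy, the hereditary orders are the triangular orders in which every prescribed subfield is $L$ \cite[Theorem 39.14]{Re}. For these, the first assertion below is due to Estes \cite{Es}.

\begin{prop}\label{suff}
Every atom of a triangular order has valuation $1$. Triangular and bordered orders satisfy \eqref{star}.
\end{prop}

\begin{proof}
Deleting the $i$th row and column of a triangular order leaves a triangular order. Doing so to a bordered order leaves a triangular order, a bordered order, or an order in $D$. By Lemmas \ref{corner} and \ref{pivot} and induction on $n$, it is enough in both assertions to consider elements $x\in J$.

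For the moment we exclude bordered orders of type (2), and we put $c=1$ if $\Lambda$ is triangular. Let $\cI$ and $\cJ$ be the inverse images in $M_n(\Delta)$ of the upper triangular and the strictly upper triangular matrices over $L$. Then $J\subseteq\cJ\delta$, where $\delta=\mathrm{diag}(\pi^{c-1},1,\ldots,1)$.

Suppose that $x\in J$ is written as $x=yz$, where $y,z\in\cI$ have all first-column entries in $\fP^c$. As in the treatment of radical conductors in \cite{BCMM}, we can move a unit between the factors to bring both into $\Lambda$. Indeed, for each $i$ at most one of $y_{ii},z_{ii}$ is a unit. So there is a diagonal $t\in\cI^\times$ such that all diagonal entries of $yt$ and $t^{-1}z$ are congruent to $0$ or $1$ modulo $\fP$. It follows that
\begin{equation}\label{shift}
x=(yt)(t^{-1}z)\qquad\text{with}\qquad yt,\ t^{-1}z\in\Lambda.
\end{equation}

We describe matrices by their columns, and write $\varepsilon_1,\ldots,\varepsilon_n$ for the standard basis. If $\Lambda$ is triangular and $x=(x_1,\ldots,x_n)\in J$ is an atom, we apply \eqref{shift} to
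\[
x=(x_2,\ldots,x_n,x_1\pi^{-1})\cdot(\varepsilon_n\pi,\varepsilon_1,\ldots,\varepsilon_{n-1}).
\]
The second factor has valuation $1$, so $v(x)=1$.

Next let $x\in J$ be singular, and write $x=\tilde x\delta$ with $\tilde x\in\cJ$. Choose a column $\xi\in\Delta^n$ that has a unit entry and satisfies $\tilde x\xi=0$. Let $\xi_j$ be its last unit entry. Replacing the $j$th column of the identity matrix by $\xi$ gives a matrix $u\in\cI^\times$, and $w=\tilde xu\in\cJ$ has $j$th column $w_j=0$. If $j=1$, put $y=w$ and $m=1-e_1$. If $j\geq2$, put
\begin{align*}
y&=(0,w_2,\ldots,w_{j-1},w_{j+1},\ldots,w_n,w_1\pi^{-1}),\\
m&=(\varepsilon_n\pi,\varepsilon_2,\ldots,\varepsilon_{j-1},0,\varepsilon_j,\ldots,\varepsilon_{n-1}).
\end{align*}
In both cases $y,m\in\cI$, $w=ym$, $ye_1=0$ and $m_{11}\in\fP$. Hence $z=mu^{-1}\delta\in\cI$ has its first column in $\fP^c$, and $x=yz$. Now \eqref{shift} gives $x=(yt)(1-e_1)(t^{-1}z)$.

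Finally, let $\Lambda$ be bordered of type (2), and let $x=\left(\begin{smallmatrix}a&b\\g&d\end{smallmatrix}\right)\in J$ be singular. If $d=0$, then $x$ has a zero row or column, and we are done. Otherwise $bd^{-1}g=a\in\fP^c$. By the hypothesis on $\Lambda'$, we can write $d=d_1d_2$ in $\Lambda'$ with $v(d_2)=\min\{v(b),v(d)\}$. Then $bd_2^{-1}\in\Delta$, and $v(d_1^{-1}g)$ equals $v(g)$ or $v(a)$, so it is at least $c$. Therefore
\[
x=\begin{pmatrix}0&bd_2^{-1}\\0&d_1\end{pmatrix}(1-e_1)\begin{pmatrix}0&0\\d_1^{-1}g&d_2\end{pmatrix}
\]
is a factorization in $\Lambda$.
\end{proof}

The converse comes down to the case $n=2$.

\begin{prop}\label{two}
Suppose that $\Lambda=\left(\begin{smallmatrix}\Gamma_1&M\\N&\Gamma_2\end{smallmatrix}\right)$ has bounded atoms, and let $\fm_i$ be the maximal ideal of $\Gamma_i$. Then $M$ and $N$ are powers of $\fP$. Writing $MN=\fP^c$, we have one of the following.
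\begin{enumerate}
\item $c=0$ and $\Gamma_1=\Gamma_2=\Delta$.
\item $c=1$ and $\fm_1=\fm_2=\fP$.
\item $c\geq2$, one of the $\Gamma_i$ has maximal ideal $\fP^c$, and all atoms of the other have valuation $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x\neq0$ be singular, and write it as a limit of regular elements $x_j$. Since the atoms are bounded, the factorizations of $x_j$ have lengths tending to infinity. Cutting them in the middle and passing to convergent subsequences, we see that $x$ is a product of two singular elements. By iteration it is a product of $k$ singular elements for every $k$. For large $k$, one of these factors is outside $J$, and by Lemma \ref{pivot} it lies in $\Lambda^\times e_i\Lambda^\times$ for some $i$. Thus \eqref{star} holds. A matrix of rank one determines its decomposition as a column times a row up to a scalar, so we can restate \eqref{star} as follows.
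\begin{itemize}
\item[$(\dagger)$] If a nonzero column $\xi$ and a nonzero row $\eta$ over $D$ satisfy $\xi\eta\in\Lambda$, then there are $t\in D^\times$ and $i\in\{1,2\}$ such that $\xi t$ lies in the $i$th column of $\Lambda$ and $t^{-1}\eta$ lies in the $i$th row of $\Lambda$.
\end{itemize}

We will twice use the fact that an order $\Gamma$ in $D$ whose maximal ideal has the form $\gamma\Gamma$ is equal to $\Delta$. Indeed, each nonzero element of $\Gamma$ lies in some $\gamma^k\Gamma^\times$. Since $\gamma^k\Delta^\times\subseteq\Gamma$ for large $k$, we get $\Gamma^\times=\Delta^\times$, and so $\Gamma=\Delta$.

\emph{Step 1.} Suppose that $MN\not\subseteq\fm_1$. Then there is $b\in M$ with $b^{-1}\in N$. After conjugating by a diagonal matrix, we have $1\in M\cap N$, and hence $\Lambda=M_2(\Gamma)$ with $\Gamma=\Gamma_1$. Choose $s\in D\setminus\Gamma$ of maximal valuation, and let $\gamma,\gamma'$ be atoms of $\Gamma$. Applying $(\dagger)$ to $\binom{s}{1}(\gamma\ \ \gamma')$ gives $t\in\Gamma$ with $st\in\Gamma$ and $\gamma,\gamma'\in t\Gamma$. Since $s\notin\Gamma$, the element $t$ is a nonunit, and so $\gamma\Gamma=t\Gamma=\gamma'\Gamma$. Hence the maximal ideal of $\Gamma$ is $\gamma\Gamma$, and (1) holds.

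\emph{Step 2.} From now on we assume that $MN\subseteq\fm_1$. Comparing valuations, we also have $NM\subseteq\fm_2$. We claim that one of the following holds.
\begin{itemize}
\item[(A)] $\fm_2=gM$ for some $g\in N$.
\item[(B)] $N$ is a power of $\fP$, all atoms of $\Gamma_2$ have valuation $1$, and $1\notin v(\Gamma_1)$.
\end{itemize}

Choose $s\in D\setminus M$ of maximal valuation, and let $N_0=\{g\in N: sg\in\Gamma_1\}$. This is a right $\Gamma_1$-lattice, and it contains $\fm_2N$ because $s\fm_2\subseteq M$. Let $g\Gamma_1$ be maximal among the cyclic submodules of $N_0$, let $\gamma$ be an atom of $\Gamma_2$, and apply $(\dagger)$ to $\binom{s}{1}(g\ \ \gamma)$.

If $i=1$, then $t\in N_0$, $g\in t\Gamma_1$ and $\gamma\in tM$. By maximality $g\Gamma_1=t\Gamma_1$, so $\gamma\in gM$. If $i=2$, then $t\in\Gamma_2$ and $st\in M$, so $t\in\fm_2$. In addition $g\in tN$ and $\gamma\in t\Gamma_2$. Hence $\gamma\Gamma_2=t\Gamma_2$, and $g\in\gamma N$.

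We cannot have both $g\in\gamma N$ and $\gamma'\in gM$ for atoms $\gamma,\gamma'$, since then $\gamma'\in\gamma\fm_2$. So for each such $g$, either every atom lies in $gM$, or $g\in\gamma N$ for every atom $\gamma$. If the first alternative ever occurs, then (A) holds. Otherwise
\[
N_0=\gamma N\quad\text{for every atom $\gamma$ of $\Gamma_2$.}
\]
In this case all atoms of $\Gamma_2$ have the same valuation. It equals $1$, because $v(\Gamma_2)$ contains all large integers.

Fix an atom $\gamma$ and consider the order $O=\{t\in D:tN\subseteq N\}\supseteq\Gamma_2$. Let $L_0\subseteq L$ be its residue field, and let $U$ be the group of units of $\Delta$ with residue in $L_0$. Every atom of $\Gamma_2$ lies in $\gamma O^\times\subseteq\gamma U$. Also $\gamma$ normalizes $U$, since an automorphism of a finite field preserves each subfield. So the elements of $\Gamma_2$ of valuation $k\geq1$ lie in $\gamma^kU$, and taking $k$ large gives $L_0=L$. Thus $\Delta=O+\gamma\Delta$, and by iteration $\Delta=O$.

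It follows that $N=\fP^\beta$ and $N_0=\fP^{\beta+1}$ for some $\beta$. By the definition of $N_0$, no element of $\Gamma_1$ has valuation $v(s)+\beta$. This integer is nonnegative, because $s\gamma N\subseteq MN\subseteq\fm_1$. Hence $1\notin v(\Gamma_1)$, and (B) holds.

\emph{Step 3.} Our hypotheses are preserved by exchanging the indices $1$ and $2$, and by transposing (which replaces $D$ with its opposite). So the claim of Step 2 has four versions. In these, (A) reads
\begin{equation}\label{four}
\fm_2=g'M,\qquad\fm_2=Nb',\qquad\fm_1=bN,\qquad\fm_1=Mg,
\end{equation}
respectively, with $b,b'\in M$ and $g,g'\in N$.

Suppose that (B) holds in some version. Exchanging the indices if necessary, we have that one of $M,N$ is a power of $\fP$, that all atoms of $\Gamma_2$ have valuation $1$, and that $1\notin v(\Gamma_1)$. Then (B) fails in the last two versions, so $\fm_1=bN=Mg$. Hence $M$, $N$ and $\fm_1=MN$ are all powers of $\fP$, and (3) holds.

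\emph{Step 4.} It remains to treat the case in which all four equations \eqref{four} hold. Since $MN\subseteq\fm_1$ and $NM\subseteq\fm_2$, the elements $b,b'$ have least valuation in $M$, and $g,g'$ have least valuation in $N$. The lattices $Nb\subseteq Nb'$ therefore have the same Haar measure, so they are equal. Likewise $gM=g'M$. After a diagonal conjugation we may assume that $b=1$, and then
\[
N=\fm_1=\fm_2=Mg=gM.
\]
From $MN\subseteq\fm_1$ we get $MM\subseteq M$. So $M$ is an order, and it contains $\Gamma_1$ and $\Gamma_2$.

Choose $s\in D\setminus M$ of maximal valuation, and let $a\neq0$ be a nonunit of $M$. Since $as$ and $sg$ lie in $M$, we have
\[
\binom{a}{g}(sg\ \ 1)=\begin{pmatrix}asg&a\\gsg&g\end{pmatrix}\in\Lambda,
\]
and we apply $(\dagger)$. If $i=1$, then $gt\in N=gM$ and $t^{-1}\in M$, so $t\in M^\times$. As $at\in\Gamma_1$ has positive valuation, $at\in gM$, and so $a\in gM$. If $i=2$, then $t^{-1}\in\Gamma_2$ and $t^{-1}sg\in N=Mg$. As $s\notin M$, this forces $t^{-1}\in\fm_2=Mg$. Then $at\in M$ gives $a\in Mg=gM$ once more. So the maximal ideal of $M$ is $gM$. We conclude that $M=\Delta$ and $N=\fP$, and (2) holds.
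\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{local}
A $p$-adic order has bounded atoms if and only if it is admissible.
\end{thm}

\begin{proof}
An atom of a product is an atom in one coordinate and a unit in the others. So admissible orders have bounded atoms by Propositions \ref{divisor} and \ref{suff}.

Conversely, let $\Lambda$ have bounded atoms, and write $1$ as a sum of primitive orthogonal idempotents $e_i\in\Lambda$. By Lemmas \ref{corner} and \ref{limit}, each $e_iAe_i$ is a division ring. Every central idempotent of $A$ is therefore a sum of some of the $e_i$, and it lies in $\Lambda$. So we may assume that $A=M_n(D)$ with $n\geq2$, and that the $e_i$ are the diagonal matrix units.

Write $\Lambda=(\Lambda_{ij})$ and $\Gamma_i=\Lambda_{ii}$. By Lemma \ref{corner}, Proposition \ref{two} applies to each pair of indices. Thus $\Lambda_{ij}=\fP^{m_{ij}}$ for $i\neq j$, and we put $m_{ii}=0$. Call $i$ \emph{exceptional} if $1\notin v(\Gamma_i)$. A pair falls under case (3) of the proposition exactly when one of its members is exceptional, and then the other is not. So at most one index is exceptional. If there is one, we take it to be $1$.

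After a diagonal conjugation we have $m_{1j}=0$ for all $j$. Then $m_{jk}\geq0$ for all $j,k$, since $\Lambda_{1j}\Lambda_{jk}\subseteq\Lambda_{1k}$. For non-exceptional $j,k$ we have $m_{jk}+m_{kj}\leq1$. So the relation $m_{jk}=0$ is a total preorder on these indices, and we number them accordingly. If there are at least two of them, cases (1) and (2) of the proposition show that the part of $\Lambda$ on these indices is triangular, with the equivalence classes as its blocks.

This finishes the proof if no index is exceptional. If $1$ is exceptional, case (3) shows that $\Gamma_1$ has maximal ideal $\fP^c$ with $c\geq2$, that $m_{j1}=c$ for every $j\geq2$, and that the atoms of $\Gamma_2$ have valuation $1$. So $\Lambda$ is bordered.
\end{proof}

\section{Orders of Finite Elasticity}

We return to an order $\Lambda$ in a semisimple $\Q$-algebra $A$, and write $\Lambda_p=\Lambda\otimes\Z_p$. For $m\geq1$, let $S_m$ be the set of regular nonunits $x$ whose index $|x|=[\Lambda:x\Lambda]$ divides a power of $m$. We first show that large atoms in a completion force large elasticity.

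\begin{lem}\label{zero}
Suppose that $\Lambda_p$ does not have bounded atoms. Then there are a nonzero central idempotent $e\in\Lambda_p$ and an integer $k$ such that, for every $j$, some product of at most $k$ atoms of $\Lambda_p$ lies in $(1-e+p^je)\Lambda_p$.
\end{lem}

\begin{proof}
Let $\Omega=e\Lambda_p$ be an indecomposable ring factor that does not have bounded atoms, and let $B=\Q_p\Omega$. Let $T\subseteq\Omega$ be the set of limits of sequences of regular elements $x_j$ with $\min\sL(x_j)$ bounded. This set is multiplicatively closed and contains $\Omega^\bullet$. We must show that $0\in T$.

Let $B_1$ be a simple factor of $B$, with identity $f$. We claim that some $s\in T$ is not invertible in $B_1$. If $B=B_1$, any singular limit of atoms will do. Otherwise $f\notin\Omega$. So in a decomposition of the identity of $\Omega$ into primitive orthogonal idempotents, some $e_i$ has $fe_i\notin\{0,e_i\}$. The claim now follows from Lemma \ref{limit}, applied to $e_i\Omega e_i$, together with Lemma \ref{corner}.

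A singular square matrix over a division ring is equivalent to a nilpotent one. After clearing denominators, we thus find $g,g'\in\Omega^\bullet$ such that some power of $gsg'$ vanishes in $B_1$. This power lies in $T$. The product of these elements over all simple factors of $B$ is $0$.
\end{proof}

\begin{prop}\label{necessary}
If the elasticity is bounded on each $S_m$, then each $\Lambda_p$ is admissible.
\end{prop}

\begin{proof}
Suppose that $\Lambda_p$ is not admissible. By Theorem \ref{local}, we may take $e$ and $k$ as in Lemma \ref{zero}. A full, locally principal right ideal $I$ is dense in $I_p$, so it contains a principal right ideal of index prime to $p$. By the Jordan--Zassenhaus theorem, there are only finitely many isomorphism classes of such $I$. So this index can always be taken to divide a fixed integer $m$ prime to $p$.

Given an atom $u$ of $\Lambda_p$, apply this to the ideal with $I_p=u\Lambda_p$ and $I_q=\Lambda_q$ for $q\neq p$. We obtain $y\in S_{pm}\cap u\Lambda_p^\times$. In any factorization of $y$, all factors but one are units of $\Lambda_p$, and the product of their indices divides $m$. Hence $\max\sL(y)\leq1+\log_2m$.

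Now take a product of at most $k$ atoms as in Lemma \ref{zero}. We replace its atoms in this way from left to right, each time absorbing the leftover unit into the next atom. For every $j\geq 1$, this produces
\[
x_j\in S_{pm}\cap(1-e+p^je)\Lambda_p\qquad\text{with}\qquad\min\sL(x_j)\leq k(1+\log_2m).
\]

Let $Z$ be the center of $\Lambda$. The ideal of $Z$ that is generated by $1-e+pe$ at $p$ and is trivial elsewhere is invertible. Since $\mathrm{Pic}(Z)$ is finite, its $h$th power is $zZ$ for some $h\geq1$ and some regular nonunit $z$. Then $z^{-r}x_{hr}$ lies in every completion of $\Lambda$, and so it lies in $\Lambda$. Thus $\max\sL(x_{hr})\geq r$ for every $r$, and the elasticity is unbounded on $S_{pm}$.
\end{proof}

An admissible order contains the central idempotents of its algebra. So if every $\Lambda_p$ is admissible, then $\Lambda$ is a product of orders in the simple factors of $A$.

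We therefore recall the arithmetic of a simple algebra $A$ of degree $n$ over its center $K$; see \cite[\S\S49, 51]{CR}, \cite[\S33]{Re} and \cite[Chapter 28]{Vo}. Let $O_K$ be the ring of integers of $K$, and let $\nr$ be the reduced norm. By the Hasse--Schilling--Maass theorem, $\nr(A^\times)$ is the group $K_A^\times$ of elements that are positive at the real places ramified in $A$. Write $\widehat A^\times$ and $\widehat K^\times$ for the groups of finite ideles, and put $\hL=\prod_p\Lambda_p$. The class group of $\Lambda$ and the ray class group attached to $A$ are the finite groups
\[
\Cl(\Lambda)=\widehat K^\times/K_A^\times\nr(\hL^\times)\qquad\text{and}\qquad\Cl_A=\widehat K^\times/K_A^\times\widehat O_K^\times,
\]
which we write additively. The first maps onto the second, and they agree when $\Lambda$ is maximal. For $\alpha\in\widehat A^\times$, let $[\alpha]\in\Cl(\Lambda)$ be the class of $\nr(\alpha)$, and let $v_\fp(\alpha)$ be the valuation of $\nr(\alpha)$ at a prime $\fp$ of $K$.

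For almost all $p$, the order $\Lambda_p$ is a product of rings $\Lambda_\fp\cong M_n(O_{K,\fp})$ with $\fp\mid p$. We call these $\fp$ \emph{good}. At a good prime all atoms have valuation $1$ and the same class. By the Chebotarev density theorem, each class of $\Cl(\Lambda)$ arises in this way from infinitely many good primes. If every $\Lambda_p$ is admissible, then $\hL=\prod_\fp\Lambda_\fp$ for orders $\Lambda_\fp$ in the completions $A_\fp$ at all primes of $K$.

The order $\Lambda$ is \emph{Hermite} if $[\alpha]=0$ implies $\alpha\in A^\times\hL^\times$. This is the idelic form of the condition that stably free right ideals are free. By strong approximation, it holds automatically unless $A$ is a totally definite quaternion algebra. The definite Hermite $O_K$-orders are listed in \cite{SV}.

The next lemma is essentially the transfer theorem of \cite{Ba}. It concerns the monoid
\[
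\cH=\{\alpha\in\hL\cap\widehat A^\times:[\alpha]=0\}.
\]

\begin{lem}\label{transfer}
Let $\Lambda$ be a Hermite order in a simple algebra. Then $\cH=\Lambda^\bullet\hL^\times$. If $x\in\Lambda^\bullet$ and $x=\alpha\beta$ in $\cH$, then $\alpha\epsilon$ and $\epsilon^{-1}\beta$ lie in $\Lambda$ for some $\epsilon\in\hL^\times$. In particular, $x$ has the same set of lengths in $\Lambda$ and in $\cH$.
\end{lem}

\begin{proof}
For $\alpha\in\cH$ there is $\epsilon\in\hL^\times$ with $\alpha\epsilon\in A^\times\cap\hL=\Lambda^\bullet$. If $x=\alpha\beta$, then also $\epsilon^{-1}\beta=(\alpha\epsilon)^{-1}x\in A\cap\hL=\Lambda$. The last statement follows by induction, because $\Lambda\cap\hL^\times=\Lambda^\times$.
\end{proof}

For maximal orders, the following lemma is due to Smertnig \cite{S1}. We adapt his idea of using an element of prime norm in the left order of a nonprincipal ideal.

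\begin{lem}\label{hermite}
If an order $\Lambda$ in a simple algebra is not Hermite, then the elasticity is unbounded on $S_p$ for some prime $p$.
\end{lem}

\begin{proof}
Here $A$ is a totally definite quaternion algebra. Choose $\alpha\notin A^\times\hL^\times$ with $[\alpha]=0$, and let $\Lambda'=A\cap\alpha\hL\alpha^{-1}$. Let $E\subseteq A$ be a quadratic field extension of $K$, and choose $f\geq1$ with $fO_E\subseteq\Lambda'$. By the Chebotarev density theorem, there is $w\in1+fO_E$ such that $\varpi=\nr(w)$ generates a good prime $\fp$ that splits in $E$. Note that $w,\varpi\in\Lambda'$, and hence $\varpi\in\Lambda$. Let $p$ be the rational prime below $\fp$.

Strong approximation says that $A^1A_\fp^1$ is dense in $\widehat A^1$, where the superscript denotes reduced norm $1$. Since $[\alpha]=0$, it gives $\alpha\in A^\times A_\fp^\times\hL^\times$. Changing $\alpha$ within $A^\times\alpha\hL^\times$ and conjugating $w$ accordingly, we may assume that $\alpha\in A_\fp^\times$. Write $\hL=\Lambda_\fp\times\Lambda^{(\fp)}$, and let $G$ be the group of elements of $A^\times$ that are units in $\Lambda^{(\fp)}$. Then $w,\varpi\in G$.

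The group $G$ acts on the Bruhat--Tits tree $A_\fp^\times/K_\fp^\times\Lambda_\fp^\times$ \cite[Chapter 23]{Vo}, with base vertex $o$. For $x\in\Lambda_\fp^\bullet$, the distance from $o$ to $xo$ is at most $v_\fp(x)$, with equality exactly when $x\notin\varpi\Lambda_\fp$. The choice of $\alpha$ gives $\alpha o\notin Go$. The matrix $\alpha^{-1}w\alpha\in\Lambda_\fp$ has eigenvalues of valuations $0$ and $1$, so none of its powers is divisible by $\varpi$. Hence the vertices $w^k\alpha o$ form a geodesic line that avoids $Go$.

Let $r$ be the distance from $o$ to $\alpha o$. The geodesic from $o$ to $w^ko$ has length at least $k-2r$, and at most $2r$ of its vertices are off that line. So there are geodesics of arbitrarily large length $l$ that meet $Go$ exactly in their endpoints. After translation, such a geodesic runs from $o$ to $xo$ with $x\in G$. Scaling by a power of $\varpi$, we may assume that $x\in\Lambda$ and $v_\fp(x)=l$.

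If $x=yz$ in $\Lambda$, then $y,z\in G$. By the triangle inequality, $yo$ is the vertex of this geodesic at distance $v_\fp(y)$ from $o$. Hence $v_\fp(y)\in\{0,l\}$, and $x$ is an atom. The reversed geodesic shows in the same way that $\varpi^lx^{-1}$ is an atom of $\Lambda$. So $\varpi^l\in S_p$ has a factorization of length $2$ and one of length at least $l$.
\end{proof}

\begin{thm}\label{elas}
Let $\Lambda$ be an order in a semisimple $\Q$-algebra. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ has finite elasticity.
\item The elasticity is bounded on each $S_m$.
\item $\Lambda$ is a product of Hermite orders in simple algebras, and every $\Lambda_p$ is admissible.
\end{enumerate}
\end{thm}

\begin{rem}
For example, the integral group ring of a nontrivial finite group $G$ has infinite elasticity, since it does not contain the central idempotent $|G|^{-1}\sum_{g\in G}g$.
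\end{rem}

\begin{proof}
Clearly (1) implies (2). Proposition \ref{necessary} and Lemma \ref{hermite} show that (2) implies (3).

Assume (3). Sets of lengths add in a product of orders, so we may suppose that $A$ is simple. Let $h=|\Cl(\Lambda)|$, and let $\alpha$ be an atom of $\cH$. Among any $h$ elements of $\Cl(\Lambda)$, some nonempty subfamily sums to $0$. Since components at different primes commute, at most $h$ of the components $\alpha_\fp$ are nonunits.

Moreover, no $\alpha_\fp$ is a product $yz$ of nonunits with $[y]=0$. At a good prime this gives $v_\fp(\alpha)\leq h$, as a product of $h$ local atoms has class $0$. At each of the finitely many other primes, Propositions \ref{divisor} and \ref{suff} bound $v_\fp(\alpha)$. So the additive function $\sum_\fp v_\fp$ takes values in a fixed interval $[1,b]$ on the atoms of $\cH$. By Lemma \ref{transfer}, the elasticity of $\Lambda$ is at most $b$.
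\end{proof}

\section{The Half-Factorial Theorem}

For a subset $G_0$ of an abelian group, let $\cB(G_0)\subseteq\mathbb{N}_0^{(G_0)}$ be the additive monoid of zero-sum sequences, that is, of finitely supported families $(n_g)$ with $\sum n_gg=0$. A \emph{transfer homomorphism} is a surjective homomorphism $\theta:\Lambda^\bullet\to\cB(G_0)$ with $\theta^{-1}(0)=\Lambda^\times$, such that every decomposition $\theta(x)=S+S'$ is the image of a decomposition $x=yz$. Such a map preserves sets of lengths. The order $\Lambda$ is \emph{transfer Krull} if such a map exists for some $G_0$. A half-factorial order is transfer Krull, with $G_0=\{0\}$ and $\theta$ the length function.

\begin{prop}\label{tk}
A transfer Krull order satisfies the conditions of Theorem \ref{elas}.
\end{prop}

\begin{proof}
An element $x\in S_m$ divides a power of $m$. So $\theta(x)\in\cB(G_1)$, where $G_1$ is the finite support of $\theta(m)$. By Dickson's lemma, $\cB(G_1)$ has finitely many atoms, and hence it has finite elasticity. Thus the elasticity is bounded on $S_m$.
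\end{proof}

A product of orders is half-factorial, or transfer Krull, exactly when each factor is. So we lose nothing by assuming from now on that $A$ is simple, with center $K$.

\begin{defn}
The \emph{boundary map} of a transfer homomorphism $\theta:\Lambda^\bullet\to\cB(G_0)$ is the group homomorphism
\[
\partial:A^\times\to\Z^{(G_0)},\qquad\partial(x/m)=\theta(x)-\theta(m)\quad(x\in\Lambda^\bullet,\ m\geq1).
\]
\end{defn}

This map is well defined and multiplicative because integers are central. If $\partial(x)\geq0$ in every coordinate, then $\partial(x)\in\cB(G_0)$. The next result extends the boundary $0$ theorem of \cite{BCMM}. For commutative transfer Krull orders, compare \cite{R2}.

\begin{thm}\label{bound0}
Let $\Lambda$ be transfer Krull, and let $x\in A^\times$ have $\nr(x)\in O_K$. Then $\partial(x)\geq0$, and $\partial(x)=0$ if and only if $\nr(x)\in O_K^\times$. In particular, no order containing $\Lambda$ has a regular nonunit of boundary $0$.
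\end{thm}

\begin{proof}
Let $a=\nr(x)$, and let $n$ be the degree of $A$. By Wang's theorem \cite{Wa}, the elements of reduced norm $1$ form the commutator subgroup of $A^\times$. Since $x^na^{-1}$ is such an element, $n\partial(x)=\partial(a)$.

By Proposition \ref{tk} we have $\hL=\prod_\fp\Lambda_\fp$. Each $\Lambda_\fp$ is an open subring of $A_\fp$, and almost all of them contain $a$. At every $\fp$, the sequence $a^{j!}$ converges to $0$ or $1$. Hence $a^k\in\Lambda$ for some $k\geq1$, and $nk\,\partial(x)=\theta(a^k)\geq0$. This vanishes exactly when $a^k\in\Lambda^\times$, that is, when $a\in O_K^\times$.
\end{proof}

We call $\prod_\fp\fp^{v_\fp(\alpha)}$ the \emph{norm ideal} of $\alpha\in\cH$.

\begin{cor}\label{normideal}
Let $\Lambda$ be transfer Krull.
\begin{enumerate}
\item Elements of $\cH$ with the same norm ideal have the same set of lengths.
\item The norm ideal of an atom of $\cH$ is not a product of two proper ideals that are trivial in $\Cl_A$.
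\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{transfer}, it suffices to consider elements of $\Lambda^\bullet$. If $x$ and $y$ have the same norm ideal, then $\partial(x^{-1}y)=0$, and so $\theta(x)=\theta(y)$. This proves (1).

For (2), suppose that the norm ideal of $x$ is such a product $\mathfrak{ab}$. Then $\mathfrak a=\nr(y)O_K$ for some $y\in A^\times$. By Theorem \ref{bound0}, $\theta(x)=\partial(y)+\partial(y^{-1}x)$ is a sum of two nonzero elements of $\cB(G_0)$. So $x$ is not an atom.
\end{proof}

We put $d_\fp=2$ if $|\Cl_A|=2$ and $\fp$ lies in the nontrivial class, and $d_\fp=1$ in all other cases.

\begin{prop}\label{factor}
Let $\Lambda$ be transfer Krull. Then $\Cl(\Lambda)\to\Cl_A$ is an isomorphism. For every $\fp$, each regular element of $\Lambda_\fp$ of valuation greater than $d_\fp$ has a left or a right factor of valuation $d_\fp$.
\end{prop}

\begin{proof}
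By \emph{auxiliary atoms} we mean local atoms at pairwise distinct good primes, different from any prime $\fp$ under discussion. Their classes can be prescribed freely.

Suppose that $g\neq0$ lies in the kernel of $\Cl(\Lambda)\to\Cl_A$. A product of two auxiliary atoms of classes $g$ and $-g$ is then an atom of $\cH$ that contradicts Corollary \ref{normideal}(2). So the map is an isomorphism, and the class of an idele is determined by its valuations.

Now suppose that $d_\fp=2$, and let $u\in\Lambda_\fp^\bullet$ have valuation $j>2$. If $j$ is even, then $u\in\cH$ is not an atom of $\cH$, by Corollary \ref{normideal}(2). By induction, $u$ is a product of elements of valuation $2$. If $j$ is odd, let $\eta$ be an auxiliary atom of nontrivial class. By the same corollary, $u\eta$ is a product of two nonunits of $\cH$. One of them is a unit away from $\fp$, so it gives a left or right factor of $u$ of positive even valuation. The even case then gives a factor of valuation $2$ on the same side.

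Finally suppose that $d_\fp=1$. We must rule out an atom $u\in\Lambda_\fp$ of valuation $j\geq2$. Let $g$ be the class of $\fp$, let $k$ be its order, and let $r\equiv j\pmod k$ with $0\leq r<k$. The product of $u$ with $r$ auxiliary atoms of class $-g$ is an atom of $\cH$. Its norm ideal has the form $\fp^j\mathfrak q_1\cdots\mathfrak q_r$. Since $\fp^k$ and each $\fp\mathfrak q_i$ are trivial in $\Cl_A$, Corollary \ref{normideal}(2) forces $r=0$ and $j=k$. In particular $g\neq0$, and so $|\Cl_A|\geq3$.

This argument shows that every atom of $\Lambda_\fp$ has valuation $1$ or $k$. As these valuations generate $\Z$, there is an atom $a$ of valuation $1$. Let $\tau_1,\ldots,\tau_k$ be products of auxiliary atoms, each of class $-g$, and let $\tau=\tau_1\cdots\tau_k$. Because $u$ is a local atom of class $0$, every factorization of $u\tau$ in $\cH$ has an associate of $u$ among its atoms. By Corollary \ref{normideal}(1), we get
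\begin{equation}\label{compare}
\sL\big((a\tau_1)\cdots(a\tau_k)\big)=\sL(u\tau)=1+\sL(\tau).
\end{equation}

If $k\geq3$, take each $\tau_i$ to be a single auxiliary atom. Then $\tau$ and the $a\tau_i$ are atoms of $\cH$. The left side of \eqref{compare} contains $k$, while the right side is $\{2\}$.

If $k=2$, choose a class $h\notin\{0,g\}$. Let $\tau_1$ consist of two auxiliary atoms of classes $h$ and $g-h$, and let $\tau_2$ consist of two of classes $-h$ and $g+h$. Then $a\tau_1$ and $a\tau_2$ are atoms of $\cH$, but $\tau$ is not. The left side of \eqref{compare} contains $2$, while the right side does not. In both cases we have a contradiction.
\end{proof}

We now have everything needed for the characterization.

\begin{thm}\label{main}
An order $\Lambda$ in a simple $\Q$-algebra $A$ is transfer Krull if and only if the following conditions hold.
\begin{enumerate}
\item $\Lambda$ is Hermite, and $\Cl(\Lambda)\to\Cl_A$ is an isomorphism.
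\item $\hL=\prod_\fp\Lambda_\fp$ for orders $\Lambda_\fp\subseteq A_\fp$, and $\Lambda_\fp$ is isomorphic to a triangular order whenever $A_\fp$ is not a division ring.
\item Whenever $A_\fp$ is a division ring, each nonzero element of $\Lambda_\fp$ of valuation greater than $d_\fp$ has a left or a right factor of valuation $d_\fp$.
\end{enumerate}
It is half-factorial if and only if these conditions hold and $|\Cl_A|\leq2$.
\end{thm}

\begin{rem}
When $d_\fp=1$, condition (3) says that all atoms of $\Lambda_\fp$ have valuation $1$. For $A=K$, the theorem is a form of Rago's results \cite{R1,R2} on orders in number fields.

For new examples, let $\mathcal O$ be the Hurwitz order, let $P=(1+i)\mathcal O$, and let $\mathcal L=\Z+P$ be the Lipschitz order. Consider
\[
\Lambda_1=\begin{pmatrix}\mathcal L&\mathcal O\\P&\mathcal O\end{pmatrix},\qquad
\Lambda_2=\begin{pmatrix}\Z+2\mathcal O&\mathcal O\\2\mathcal O&\mathcal O\end{pmatrix},\qquad
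\Lambda_3=M_2(\mathcal L).
\]
These orders lie in an algebra of degree $4$ over $\Q$, so they are Hermite, and they are maximal at all odd primes. The order $\Lambda_1$ is triangular at $2$. Its class group is trivial, because $\nr(\mathcal O_p^\times)=\Z_p^\times$ for all $p$. So $\Lambda_1$ is half-factorial, although its completion at $2$ is neither hereditary nor contained in a division ring. The order $\Lambda_2$ is bordered at $2$, so it has finite elasticity but is not transfer Krull. The order $\Lambda_3$ has infinite elasticity, by Proposition \ref{two} and Theorem \ref{elas}.
\end{rem}

\begin{proof}
Suppose that $\Lambda$ is transfer Krull. Propositions \ref{tk} and \ref{factor} give (1) and (3), and they show that $\hL$ is a product of admissible orders $\Lambda_\fp$. In a bordered order, $\pi^{c+1}$ is an atom of $\Gamma$, since $c+1<2c$. By Lemma \ref{corner}, a bordered order thus has an atom of valuation $c+1\geq3$. Proposition \ref{factor} excludes this, and (2) follows.

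Conversely, assume (1)--(3). By Proposition \ref{suff}, the property in (3) holds for the regular elements of every $\Lambda_\fp$.

Suppose first that $|\Cl_A|\neq2$, so that every local atom has valuation $1$. For $x\in\Lambda^\bullet$, let $\theta(x)\in\cB(\Cl_A)$ be the sequence of classes of the prime factors of its norm ideal, counted with multiplicity. This is a homomorphism with $\theta^{-1}(0)=\Lambda^\times$. It is surjective by Lemma \ref{transfer}, since every class contains good primes.

A decomposition $\theta(x)=S+S'$ comes from a factorization $\mathfrak{ab}$ of the norm ideal of $x$. Factoring $x$ into atoms at each prime and taking initial segments, we get $x=\alpha\beta$ in $\hL$, where $\alpha$ and $\beta$ have norm ideals $\mathfrak a$ and $\mathfrak b$. By (1), both lie in $\cH$, and Lemma \ref{transfer} moves this decomposition into $\Lambda$. So $\theta$ is a transfer homomorphism. The monoid $\cB(G)$ is half-factorial if and only if $|G|\leq2$ (this is Carlitz's argument \cite{Ca}; see \cite{Ge}). This proves the theorem when $|\Cl_A|\neq2$.

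Now suppose that $|\Cl_A|=2$. We show that the additive function $\ell=\sum_\fp v_\fp/d_\fp$ equals $1$ on each atom $\alpha$ of $\cH$. If $v_\fp(\alpha)\geq d_\fp$ for some $\fp$, then $\alpha$ has a left or right factor in $\Lambda_\fp$ of valuation $d_\fp$. This factor has class $0$, so its cofactor is a unit, and $\ell(\alpha)=1$. Otherwise, every nonunit component of $\alpha$ has valuation $1$ and nontrivial class. Any two of them form a factor of class $0$, so there are exactly two, and again $\ell(\alpha)=1$. Hence $\cH$ is half-factorial, and so is $\Lambda$ by Lemma \ref{transfer}.
\end{proof}

We close with the noncommutative form of Coykendall's theorem \cite{Co} on the integral closure of a half-factorial order.

\begin{cor}
Every maximal order that contains a half-factorial order is half-factorial.
\end{cor}

\begin{proof}
We may assume that $A$ is simple. Let $\mathcal M\supseteq\Lambda$ be maximal, with $\Lambda$ half-factorial. Then $\Cl(\mathcal M)=\Cl_A\cong\Cl(\Lambda)$ has at most two elements. An idele of class $0$ lies in $A^\times\hL^\times\subseteq A^\times\widehat{\mathcal M}^\times$, so $\mathcal M$ is Hermite. Each $\mathcal M_\fp$ is a full matrix ring over the maximal order of a division algebra, so conditions (2) and (3) of Theorem \ref{main} hold as well.
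\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} N. R. Baeth and D. Smertnig, \emph{Arithmetical invariants of local quaternion orders}, Acta Arith. 186 (2018), 143--177.

\bibitem{Ba} C. Barendrecht, \emph{Finiteness of elasticities of orders in central simple algebras}, Acta Arith. 206 (2022), 197--221.

\bibitem{BCMM} J. Boynton, J. Coykendall, G. Moles, and C. Morrow, \emph{Overrings of half-factorial orders}, J. Algebra 699 (2026), 39--54; arXiv:2504.11394.

\bibitem{Ca} L. Carlitz, \emph{A characterization of algebraic number fields with class number two}, Proc. Amer. Math. Soc. 11 (1960), 391--392.

\bibitem{Co} J. Coykendall, \emph{The half-factorial property in integral extensions}, Comm. Algebra 27 (1999), 3153--3159.

\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Methods of Representation Theory}, Vols. I and II, Wiley, 1981 and 1987.

\bibitem{Es} D. R. Estes, \emph{Factorization in hereditary orders}, Linear Algebra Appl. 157 (1991), 161--164.

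\bibitem{EN} D. R. Estes and G. Nipp, \emph{Factorization in quaternion orders}, J. Number Theory 33 (1989), 224--236.

\bibitem{Ge} A. Geroldinger, \emph{Sets of lengths}, Amer. Math. Monthly 123 (2016), 960--988; numbering as in arXiv:1509.07462.

\bibitem{HK} F. Halter-Koch, \emph{Elasticity of factorizations in atomic monoids and integral domains}, J. Th\'eor. Nombres Bordeaux 7 (1995), 367--385.

\bibitem{R1} B. Rago, \emph{A characterization of half-factorial orders in algebraic number fields}, arXiv:2304.08099.

\bibitem{R2} B. Rago, \emph{A characterization of transfer Krull orders in Dedekind domains with torsion class group}, arXiv:2411.00271.

\bibitem{Re} I. Reiner, \emph{Maximal Orders}, Academic Press, 1975.

\bibitem{S1} D. Smertnig, \emph{Sets of lengths in maximal orders in central simple algebras}, J. Algebra 390 (2013), 1--43.

\bibitem{S2} D. Smertnig, \emph{Factorizations in bounded hereditary Noetherian prime rings}, Proc. Edinb. Math. Soc. 62 (2019), 395--442.

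\bibitem{SV} D. Smertnig and J. Voight, \emph{Definite orders with locally free cancellation}, Trans. London Math. Soc. 6 (2019), 53--86.

\bibitem{Vo} J. Voight, \emph{Quaternion Algebras}, Graduate Texts in Mathematics 288, Springer, 2021.

\bibitem{Wa} S. Wang, \emph{On the commutator group of a simple algebra}, Amer. J. Math. 72 (1950), 323--334.

\end{thebibliography}

\end{document}
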